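\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Flux}{Flux}
\begin{document}
\title{{\bf Moduli and collapse of integral coisotropic submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruan computed the Hamiltonian moduli space of those deformations of an integral coisotropic submanifold $Y$ along which the null fibration varies smoothly. We prove that this space classifies all integral coisotropic submanifolds $C^2$-close to $Y$, except those whose reduced space has very small volume. Such exceptions do occur, already in dimension six. We exclude them for reductions by compact groups, for fibres with first Betti number at most one, and under further conditions on the monodromy.
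\end{abstract}

A closed connected coisotropic submanifold $Y$ of a symplectic manifold $(X,\omega)$ is {\bf integral} when the leaves of its null foliation $\F$ are the fibres of a smooth bundle $\pi:Y\to S$. Then $\omega|_Y=\pi^*\omega_S$ for a symplectic form $\omega_S$. We write $F$ for the fibre, assume $\dim S=2n>0$, and call
\[
\vol(Y)=\int_S\omega_S^n
\]
the reduced volume. The groups $H^1(\pi^{-1}(s),\R)$ form a local system $\bH$ on $S$. Let $\I$ be the set of all integral coisotropic submanifolds of $X$, with the $C^2$ topology.

Weinstein \cite{W} showed that every Lagrangian submanifold $C^1$-close to a closed Lagrangian $L$ is determined, up to Hamiltonian isotopy, by a class in $H^1(L,\R)$. Coisotropic deformations are in general obstructed \cite{OP,Z}. Ruan \cite{R} proved that integral deformations of $Y$ are unobstructed, and that their local moduli space is canonically an open subset of $H^0(S,\bH)$. Geudens \cite{Ge} extended the unobstructedness to deformations with any fixed null foliation. Contact analogues appear in \cite{To,GT}.

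In \cite{R,Ge} a deformation comes with a smooth family of embeddings of $Y$ that carry leaves to leaves. So, unlike Weinstein's theorem, these results do not describe a neighborhood of $Y$ in $\I$. The difficulty is that a fibration whose tangent planes are close to those of $\F$ may have very long fibres. Lines of rational slope on a torus are an example, and fibres can become long even along a smooth family of foliations \cite{Su}. This difficulty is known to disappear in two cases. If $H^1(F,\R)=0$, the fibration is stable by the work of Thurston \cite{Th} and Langevin and Rosenberg \cite{LR}. If $Y$ is a hypersurface, nearby hypersurfaces have short closed characteristics \cite{W2,B,Gi}. See \cite{AB} for the resulting local rigidity of Zoll contact forms, and \cite{BK,Sa} for Zoll hypersurfaces not of contact type.

Here we study the whole neighborhood of $Y$ in $\I$, in any codimension. Say that $Y$ is {\bf collapsible} if there is a sequence $Y_j\to Y$ in $\I$ with $\vol(Y_j)\to0$. Theorem \ref{main} shows that collapse is the only thing Ruan's moduli space can miss. Given any $v>0$, the members of $\I$ close enough to $Y$ with reduced volume greater than $v$ are classified by $H^0(S,\bH)$. No connecting family is assumed, and nothing is assumed about their fibres or reduced spaces.

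Theorem \ref{criteria} gives conditions under which $Y$ is not collapsible, so that the classification holds on a full neighborhood in $\I$. They cover all $Y$ with $b_1(F)\le1$, all $Y$ with $\pi_1(S)$ finite, and all $Y$ for which $\pi$ has compact structure group. For bundles with a section and abelian $\pi_1(F)$, the following condition on the representation $V=H^1(F,\Q)$ of $\Gamma=\pi_1(S)$ suffices:
\begin{equation}\label{star}
V/V^\Gamma\ \text{has no trivial composition factor.}\tag{$*$}
\end{equation}
Every semisimple representation satisfies \eqref{star}. Theorem \ref{collapse} shows that every abelian monodromy group violating \eqref{star} occurs for a collapsible torus bundle with a section. Hence the unrestricted analogue of Weinstein's theorem is false, even in the $C^\infty$ topology. In the appendix we determine exactly which $Y$ are collapsible when $\dim S=2$ and $\omega|_Y$ is not exact.

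We start with the linear theory. Let $\mathcal B$ be the space of 1-forms $\beta$ on $Y$ such that $d\beta=\pi^*\kappa$ for some 2-form $\kappa$ on $S$.

\begin{lm}[{\cite[Lemma 2]{R}}]\label{linear}
Restriction to the fibres gives a surjection $\mathcal B\to H^0(S,\bH)$, $\beta\mapsto[\beta]$, and $[\beta]\mapsto[\kappa]$ defines a linear map $\rho:H^0(S,\bH)\to H^2(S,\R)$. If $[\beta]=0$, then $\beta-dH$ vanishes on the fibres for some smooth function $H$.
\end{lm}

If $H$ is normalized to have mean zero on each fibre, it is unique and depends smoothly on parameters.

Fix a metric on $X$ and a tubular neighborhood of $Y$ with projection $p$. Fix $\delta>0$, much smaller than the injectivity radius near $Y$, such that the $5\delta$-neighborhood of each fibre lies in $(\pi p)^{-1}(B)$ for some ball $B\subset S$. On $(\pi p)^{-1}(B)$ the form $\omega$ has a primitive $\vartheta$ that vanishes on the fibres of $\pi$.

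Call an embedding $\iota:Y\to X$ {\bf adapted} if it moves each point by less than $\delta$ and $\iota^*\omega=\pi^*\sigma$ for a symplectic form $\sigma$ on $S$. Its image then belongs to $\I$. Integrating $\omega$ along the geodesic homotopy from the inclusion to $\iota$ gives a 1-form $\beta$ with $d\beta=\pi^*(\sigma-\omega_S)$. Put $\Flux(\iota)=[\beta]\in H^0(S,\bH)$. For a loop $\gamma$ in a fibre,
\begin{equation}\label{flux}
\langle\Flux(\iota),\gamma\rangle=\int_{\iota\gamma}\vartheta,
\qquad\text{and}\qquad
[\sigma]=[\omega_S]+\rho(\Flux(\iota)).
\end{equation}
The flux depends only on $\iota(Y)$. Indeed, if $\iota g$ is also adapted, where $g$ is a diffeomorphism of $Y$, then $g$ permutes the fibres and moves points by less than $2\delta$. So $g\gamma$ is a loop in a fibre, homotopic to $\gamma$ in $\pi^{-1}(B)$, and the flat section $\Flux(\iota)$ takes the same value on both loops.

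Two images of adapted embeddings are {\bf locally Hamiltonian equivalent} if a compactly supported Hamiltonian isotopy $\phi_t$ takes one to the other through images of adapted embeddings. They then have the same flux. For if $\iota$ is an adapted parametrization at time $t_0$, then $\phi_t\phi_{t_0}^{-1}\iota$ is adapted for $t$ near $t_0$, and the integral in \eqref{flux} is constant in $t$.

The next proposition is Ruan's theorem in the form we need. The proof is a Moser argument, as in \cite[Appendix]{R} and \cite{Ge}.

\begin{prop}\label{moser}
{\rm(i)} For $\beta$ near $0$ in a finite dimensional space of 1-forms on $Y$, there is a smooth family of embeddings $e_\beta:Y\to X$, with $e_0$ the inclusion and $e_\beta^*\omega=\omega|_Y+d\beta$. If $\beta\in\mathcal B$, then $e_\beta$ is adapted and has flux $[\beta]$.

{\rm(ii)} Two adapted embeddings that are sufficiently $C^1$-close to the inclusion and have the same flux have locally Hamiltonian equivalent images.
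\end{prop}

\begin{proof}
Call a 1-form on $X$ small if it is supported in a fixed compact neighborhood of $Y$, and both it and its differential are $C^0$-small. For small $\mu,\nu$ put $\nu_t=\nu+t(\mu-\nu)$, and define $Z_t$ by $\imath(Z_t)(\omega+d\nu_t)=\nu-\mu$. The flow $\psi_t$ of $Z_t$ is $C^0$-small. By Cartan's formula, $\psi_t^*(\omega+d\nu_t)$ is constant in $t$, and so is $\int_{\psi_t\gamma}(\vartheta+\nu_t)$ for each loop $\gamma$ in a fibre. Thus $\psi_{\mu,\nu}=\psi_1$ satisfies $\psi_{\mu,\mu}={\rm id}$ and
\begin{equation}\label{psi}
\psi_{\mu,\nu}^*(\omega+d\mu)=\omega+d\nu,
\qquad
\int_{\psi_{\mu,\nu}\gamma}(\vartheta+\mu)=\int_\gamma\nu .
\end{equation}
For (i), let $\nu$ be $p^*\beta$ times a cutoff function, and take $e_\beta=\psi_{0,\nu}|_Y$.

For (ii), let $\iota,\iota'$ be the two embeddings and $b$ their flux. Using the exponential map, extend $\iota$ to the time one map of a $C^1$-small isotopy $G_s$ of $X$, supported near $Y$, with $C^0$-small velocity field $U_s$. The forms $\mu_s=\int_0^sG_u^*(\imath(U_u)\omega)\,du$ are small. They satisfy $G_s^*\omega=\omega+d\mu_s$, and $\int_{G_sc}\vartheta=\int_c(\vartheta+\mu_s)$ for loops $c$ near a fibre. Put $\nu=\mu_1$, so that $\nu|_Y\in\mathcal B$ has class $b$.

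By \eqref{psi}, the embeddings $G_s\psi_{\mu_s,\nu}|_Y$ are adapted and have flux $b$. They join $\psi_{0,\nu}|_Y$ to $\iota$. Define $\nu'$ from $\iota'$ in the same way, and join $\psi_{0,\nu}|_Y$ to $\psi_{0,\nu'}|_Y$ by interpolating linearly between $\nu$ and $\nu'$. We obtain a path $\iota_t$ of adapted embeddings from $\iota$ to $\iota'$ with constant flux, which is smooth after reparametrization.

The forms $\beta_t=\iota_t^*(\imath(\dot\iota_t)\omega)$ lie in $\mathcal B$, and $[\beta_t]=0$ by \eqref{flux}. Take $H_t$ from Lemma \ref{linear}, and extend $H_t\circ\iota_t^{-1}$ to a compactly supported Hamiltonian on $X$. Its vector field differs from $\dot\iota_t$ by a vector that is $\omega$-orthogonal to the null directions of $\iota_t(Y)$, hence tangent to $\iota_t(Y)$. So its flow carries $\iota(Y)$ to $\iota_t(Y)$.
\end{proof}

Now consider an arbitrary sequence $Y_j\to Y$ in $\I$. Write $Y_j=\iota_j(Y)$, where $\iota_j$ tends to the inclusion in $C^2$. Then
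\[
\omega_j=\iota_j^*\omega=\omega|_Y+d\beta_j
\]
for some 1-forms $\beta_j$, and $\omega_j\to\omega|_Y$ in $C^1$. Since the rank is constant, the tangent distributions of the null foliations $\F_j$ of $\omega_j$ converge in $C^1$ to that of $\F$. Let $\pi_j:Y\to S_j$ be the fibration defining $\F_j$.

We compare $\F_j$ with $\F$ through perturbed holonomy, as in \cite{Th,LR,BH}. A {\bf transversal} is a section of $\pi$ over a coordinate ball $B\subset S$. Let $\gamma$ be a homotopy class of paths in a fibre from a transversal $\tau$ to a transversal $\tau'$. Represent it by a family of paths $\gamma_x$ in $\pi^{-1}(x)$, $x\in B$. The map $(x,t)\mapsto\gamma_x(t)$ is transverse to $\F$. Over a compact subset of $B$, and for large $j$, it therefore pulls $\F_j$ back to a line field $\partial_t+Z_j$ with $Z_j\to0$ in $C^1$. Integrating this field gives a path in a leaf of $\F_j$ from $\tau(x)$ to a point $\tau'(h_\gamma(x))$, and $h_\gamma\to{\rm id}$ in $C^1$.

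Pulling $\F_j$ back by a homotopy in the same way shows that, for large $j$, another representative of $\gamma$ gives the same $h_\gamma$ and a leafwise homotopic path. Also $h_{\gamma\gamma'}=h_{\gamma'}h_\gamma$. We omit $j$ from the notation. Each estimate below involves finitely many transversals and classes, and holds for large $j$, uniformly on compact subsets of the balls concerned. The symbols $O$ and $o$ refer to $j\to\infty$.

Suppose that $\gamma$ is a loop at $\tau$. Close up the leafwise path by applying $\tau$ to the straight segment from $h_\gamma(x)$ to $x$, and call the resulting loop $\ell_x$. Choose $\lambda$ on $B$ with $d\lambda=\omega_S$, and put
\[
D_\gamma(x)=h_\gamma(x)-x,
\qquad
f_\gamma(x)=\int_{\ell_x}(\pi^*\lambda+\beta_j).
\]
The integrand is a primitive of $\omega_j$. The function $f_\gamma$ depends neither on $\lambda$ nor on the representative of $\gamma$. Finally, let $\epsilon(x)$ be the maximum of $|D_\gamma(x)|$ over a fixed finite generating set of $\pi_1(F)$.

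\begin{lm}\label{est}
{\rm(a)} $D_{\gamma\gamma'}=D_\gamma+D_{\gamma'}+o(|D_\gamma|)$. In particular $D_\gamma=O(\epsilon)$ for each $\gamma$.

{\rm(b)} $df_\gamma(w)=\omega_S(D_\gamma,w)+o(|D_\gamma||w|)$.

{\rm(c)} If $\sum a_i\gamma_i=0$ in $H_1(F,\Q)$, then $\sum a_iD_{\gamma_i}=o(\epsilon)$ and $\sum a_if_{\gamma_i}=O(\epsilon^2)$. If $\gamma_1,\dots,\gamma_r$ span $H_1(F,\Q)$, then $\epsilon=O(\sum|D_{\gamma_i}|)$.

{\rm(d)} Let $\eta$ be a class of paths from $\tau$ to a transversal $\tau'$, which may use different coordinates. If $\gamma'$ is a loop at $\tau'$ and $\gamma=\eta\gamma'\eta^{-1}$, then $f_\gamma=f_{\gamma'}\circ h_\eta+O(|D_\gamma|^2)$.
\end{lm}

\begin{proof}
Part (a) is Thurston's estimate \cite{Th}. It follows from $D_{\gamma\gamma'}(x)=D_\gamma(x)+D_{\gamma'}(x+D_\gamma(x))$ and $dD_{\gamma'}\to0$.

For (b), we have $df_\gamma(w)=\int\omega_j(\partial_w\ell_x,\dot\ell_x)\,dt$. The leafwise part of $\ell_x$ contributes nothing. On the segment, $\dot\ell_x=-D_\gamma(x)$, $\partial_w\ell_x=w+o(|w|)$ and $\tau^*\omega_j=\omega_S+o(1)$.

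For (c), the difference $f_{\gamma\gamma'}(x)-f_\gamma(x)-f_{\gamma'}(h_\gamma x)$ is the $\tau^*\omega_j$-area of a triangle with sides $O(\epsilon(x))$. Moreover $f_{\gamma'}(h_\gamma x)-f_{\gamma'}(x)=O(\epsilon(x)^2)$ by (b), since $D_{\gamma'}=O(\epsilon(x))$ on the segment from $x$ to $h_\gamma x$. So $\gamma\mapsto D_\gamma$ and $\gamma\mapsto f_\gamma$ are homomorphisms from $\pi_1(F)$ to the real vector spaces of sequences of functions modulo $o(\epsilon)$ and modulo $O(\epsilon^2)$ respectively. Both factor through $H_1(F,\Q)$, which is the first assertion. Applying it to the generators gives $\epsilon\le C\sum|D_{\gamma_i}|+o(\epsilon)$, and the second assertion follows.

For (d), let $J$ be the segment from $h_\gamma(x)$ to $x$. The leafwise paths that follow $\eta$ from the points of $\tau(J)$ sweep out a strip on which $\omega_j$ vanishes. By Stokes' theorem, $f_\gamma(x)$ equals the integral defining $f_{\gamma'}(h_\eta x)$, except that the loop is closed along the curve $h_\eta(J)$ in place of a straight segment. The curve and the segment have the same end points and have length $O(|D_\gamma(x)|)$. Together they bound a disc of area $O(|D_\gamma(x)|^2)$.
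\end{proof}

For a loop $\gamma$, the local diffeomorphism $q=\pi_j\tau$ satisfies $qh_\gamma=q$. The fixed set of $h_\gamma$ is therefore open as well as closed. So on a given compact ball, $h_\gamma$ is either the identity or has no fixed point. Since $\pi_1(F)$ is countable, we may pass to a subsequence such that for each $\gamma$ the same alternative holds for all large $j$. We do so, and call $\gamma$ {\bf persistent} if $h_\gamma$ is eventually the identity. Changing the transversal conjugates $h_\gamma$. Hence one subsequence works for all transversals, and persistence is preserved by free homotopy and by transport along paths in $S$.

\begin{prop}\label{dichotomy}
If every loop is persistent, there are diffeomorphisms $g_j$ of $Y$ that carry $\F_j$ to $\F$ and tend to the identity in $C^1$. In this case $Y_j$ is the image of the adapted embedding $\iota_jg_j^{-1}$ for large $j$, and $\vol(Y_j)\to\vol(Y)$. If some loop is not persistent, then $\vol(Y_j)\to0$.
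\end{prop}

\begin{proof}
Choose finitely many transversals $\tau_\alpha$ over coordinate balls $B_\alpha=\{|x|<4\}$ whose open unit balls cover $S$, and let $K_\alpha=\{|x|\le3\}$. Trivialize $\pi$ over $B_\alpha$ so that $\tau_\alpha$ is the constant section at a point $z_0\in F$. Cover $F$ by the interiors of finitely many small convex closed discs $E$, and join each $z\in E$ to $z_0$ by a path depending smoothly on $z$. Holonomy along these paths gives maps $k_{\alpha,E}:K_\alpha\times E\to B_\alpha$, which tend to $\pi$ in $C^1$ and satisfy $\pi_j\tau_\alpha k_{\alpha,E}=\pi_j$. In particular they are locally constant along $\F_j$, and every leaf of $\F_j$ meets some $\tau_\alpha(\{|x|\le2\})$.

Suppose that some loop is not persistent. Then each $\tau_\alpha$ has such a loop $\gamma_\alpha$. Fix $N$. By Lemma \ref{est}(a), $D_{\gamma_\alpha^l}=lD_{\gamma_\alpha}+o(|D_{\gamma_\alpha}|)$. So for large $j$ and $|x|\le2$, the points $h_{\gamma_\alpha^l}(x)$ with $0\le l<N$ are distinct and lie in $K_\alpha$. Thus the maps $\pi_j\tau_\alpha:K_\alpha\to S_j$ together cover each point at least $N$ times, and
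\[
N\vol(Y_j)\le\sum_\alpha\int_{K_\alpha}\tau_\alpha^*\omega_j^n .
\]
The right side is bounded independently of $N$ and $j$. Hence $\vol(Y_j)\to0$.

Suppose that every loop is persistent. On an overlap, $k_{\alpha,E}$ and $k_{\alpha,E'}$ differ by the holonomy of a fixed loop. So for large $j$ they patch to a map $k_\alpha$ on $\pi^{-1}(K_\alpha)$. Embed $S$ in a Euclidean space, with a smooth retraction $r$ from a neighborhood, and take a partition of unity $\chi_\alpha$ supported in the unit balls. The maps
\[
\bar\pi_j=r\left(\frac{\sum_\alpha(\chi_\alpha\circ k_\alpha)\,k_\alpha}{\sum_\alpha\chi_\alpha\circ k_\alpha}\right):Y\to S
\]
are constant on the leaves of $\F_j$ and tend to $\pi$ in $C^1$. Fix a connection for $\pi$, and let $g_j(y)$ be the parallel transport of $y$ along the short geodesic from $\pi(y)$ to $\bar\pi_j(y)$. Then $g_j\to{\rm id}$ in $C^1$, so $g_j$ is a diffeomorphism for large $j$. It carries $\F_j$ to $\F$ because $\pi g_j=\bar\pi_j$. The closed form $(g_j^{-1})^*\omega_j$ has kernel $T\F$, so it equals $\pi^*\sigma_j$, and $\sigma_j\to\omega_S$ uniformly.
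\end{proof}

The next step uses the exactness of $\omega_j-\omega|_Y$. For circle fibres, short closed characteristics are critical points of a function on $S$ \cite{W2,B,Gi}. For other fibres a free homotopy class need not have a continuous family of representatives over $S$, and we have only the local functions $f_\gamma$. They agree up to a quadratic error, and this turns out to be enough.

\begin{prop}\label{persist}
A loop $\gamma$ in $F$ is persistent in each of the following cases.

{\rm(i)} Its free homotopy class has a finite orbit under $\pi_1(S)$.

{\rm(ii)} $b_1(F)=1$ and $\gamma$ spans $H_1(F,\Q)$.
\end{prop}

\begin{proof}
Let $\hat S\to S$ be a connected finite cover on which the free homotopy class of $\gamma$ in case (i), or its rational homology class in case (ii), is single valued. In case (ii) a cover of degree at most two will do. Choose finitely many coordinate balls $\{|x|<4\}$ in $\hat S$, each embedded in $S$, whose open unit balls cover $\hat S$. Over each of them choose a transversal $\tau_\alpha$ and a loop $\gamma_\alpha$ in the given class. Write $f_\alpha$ and $D_\alpha$ for $f_{\gamma_\alpha}$ and $D_{\gamma_\alpha}$, and put
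\[
M=\max_\alpha\,\max_{|x|\le2}f_\alpha(x).
\]
We claim that there is a constant $C$, independent of $j$, such that
\begin{equation}\label{key}
f_\alpha(x)-M\le C|\nabla f_\alpha(x)|^2\qquad\text{for }|x|\le3 .
\end{equation}

The set $\{|x|\le3\}$ is covered by finitely many small balls, each contained in the unit ball of some chart $\alpha'$. Over such a ball choose a class $\eta$ of paths from $\tau_\alpha$ to $\tau_{\alpha'}$, and put $\gamma'=\eta\gamma_{\alpha'}\eta^{-1}$. For large $j$ the point $h_\eta(x)$ lies in the ball of radius $2$ of the chart $\alpha'$. So Lemma \ref{est}(d) gives $f_{\gamma'}\le M+O(|D_{\gamma'}|^2)$. In case (i) we can choose $\eta$ with $\gamma'=\gamma_\alpha$. In case (ii) the loops $\gamma'$ and $\gamma_\alpha$ are rationally homologous, and Lemma \ref{est}(a),(c) gives
\[
f_\alpha-f_{\gamma'}=O(\epsilon^2),\qquad D_{\gamma'}=O(\epsilon),\qquad\epsilon=O(|D_\alpha|).
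\]
In both cases $f_\alpha\le M+O(|D_\alpha|^2)$. By Lemma \ref{est}(b), $|D_\alpha|$ and $|\nabla f_\alpha|$ are uniformly comparable. This proves \eqref{key}.

Suppose that $\gamma$ is not persistent. Then for large $j$ no $\nabla f_\alpha$ vanishes on $\{|x|\le3\}$. Start at a point where $M$ is attained, and follow the unit speed gradient line $x(t)$ of the corresponding $f_\alpha$ for $0\le t\le1$. It stays in $\{|x|\le3\}$. The function $u(t)=f_\alpha(x(t))-M$ satisfies $u(0)=0$, $u'=|\nabla f_\alpha|>0$ and $u\le C(u')^2$. Hence $(\sqrt u)'\ge1/(2\sqrt C)$ for $t>0$, and $u(1)\ge1/(4C)$. But $u(1)\le\sup|\nabla f_\alpha|\to0$, a contradiction.
\end{proof}

When the monodromy is infinite we can instead bound the reduced volume by integrality. The argument is similar in spirit to Mundet i Riera's use of line bundles to bound finite groups of symplectomorphisms \cite{M}.

\begin{prop}\label{section}
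Suppose that $\pi$ has a smooth section, that $\pi_1(F)$ is abelian, and that \eqref{star} holds. Then $\vol(Y_j)$ is bounded away from zero.
\end{prop}

\begin{proof}
Let $\tau$ be the section. For large $j$ it is transverse to $\F_j$, so $q=\pi_j\tau:S\to S_j$ is a covering, say of degree $m$. The form $q^*\omega_{S_j}=\tau^*\omega_j$ is cohomologous to $\omega_S$, and so $\vol(Y_j)=\vol(Y)/m$. We must bound $m$.

Write $\Pi=\pi_1(Y)=\Lambda\rtimes\Gamma$ with $\Lambda=\pi_1(F)$, and let $I\subset\Z\Gamma$ be the augmentation ideal. The module $L=I\Lambda\otimes\Q$ is dual to $V/V^\Gamma$, so each of its composition factors $L_i$ is nontrivial. The image of $\Q\Gamma$ in ${\rm End}(L_i)$ is a simple algebra, in which the image of $I\otimes\Q$ is a nonzero two-sided ideal. So some $r_i\in I\otimes\Q$ acts as the identity on $L_i$. With the factors suitably ordered, $1-\prod(1-r_i)$ acts as the identity on $L$. Clearing denominators and the torsion of $\Lambda$, we obtain $r\in I$ and an integer $N>0$, independent of $j$, with
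\begin{equation}\label{r}
rv=Nv\qquad\text{for all }v\in I\Lambda .
\end{equation}

We claim that $N$ annihilates the cokernel of $H_2(Y,\Z)\to H_2(S_j,\Z)$. Let $P:\Pi\to\pi_1(S_j)$ be the surjection induced by $\pi_j$, and let $\Delta$ be its kernel. As $q$ is a covering, $P$ is injective on $\Gamma$, and $\pi_j$ is surjective on second homotopy groups. By Hopf's exact sequence, our cokernel is that of $H_2(\Pi)\to H_2(\Pi/\Delta)$. By the five term exact sequence, it is
\[
(\Delta\cap[\Pi,\Pi])/[\Pi,\Delta].
\]

Let $\Lambda'=\{v\in\Lambda:P(v)\in P(\Gamma)\}$, and define $c:\Lambda'\to\Gamma$ by $P(c(v))=P(v)$. Then $\Lambda'$ is a $\Gamma$-submodule, $c$ is a homomorphism commuting with conjugation by $\Gamma$, and $\Delta=\{vc(v)^{-1}:v\in\Lambda'\}$. Let $\theta(v)$ be the class of $vc(v)^{-1}$ in the abelian group $\Delta/[\Pi,\Delta]$. The identity
\[
vw\,c(vw)^{-1}=v\bigl(wc(w)^{-1}\bigr)v^{-1}\cdot vc(v)^{-1}
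\]
shows that $\theta$ is a homomorphism. It is $\Gamma$-invariant, so it vanishes on $I\Lambda'$. If $vc(v)^{-1}\in[\Pi,\Pi]$, then projecting $\Pi$ onto $\Lambda/I\Lambda$ shows that $v\in I\Lambda$. By \eqref{r}, $N\theta(v)=\theta(rv)=0$. This proves the claim.

Let $R$ be the smallest subspace of $H^2(S,\R)$ that is defined over $\Q$ and contains $[\omega_S]$. Rational points are dense in $R$, so $R$ contains an integral class $u$ with $\int_Su^n\ne0$. The subspace $(\pi^*)^{-1}({\rm im}\,\pi_j^*)$ is defined over $\Q$ and contains $[\omega_S]$. Hence $\pi^*u=\pi_j^*u_j$ for some $u_j\in H^2(S_j,\R)$. By the claim, $Nu_j$ has integer periods. Also $q^*u_j=\tau^*\pi^*u=u$. Therefore
\[
N^n\int_Su^n=m\int_{S_j}(Nu_j)^n ,
\]
and $m$ divides a fixed nonzero integer.
\end{proof}

\begin{theorem}\label{main}
Let $Y\in\I$ and $0<v<\vol(Y)$, and put $\I_v=\{Y'\in\I:\vol(Y')>v\}$. Every sufficiently small open neighborhood $\mathcal U$ of $Y$ in $\I_v$ consists of images of adapted embeddings, and the flux induces a homeomorphism from
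\[
\mathcal U/\text{\rm local Hamiltonian equivalence}
\]
onto an open neighborhood of $0$ in $H^0(S,\bH)$. The reduced space of $Y'\in\mathcal U$ is $S$, with a symplectic form in the class $[\omega_S]+\rho(\Flux(Y'))$.

The same statement holds with $\I$ in place of $\I_v$ if and only if $Y$ is not collapsible.
\end{theorem}

\begin{proof}
By Proposition \ref{dichotomy}, every sequence in $\I_v$ that tends to $Y$ has a subsequence parametrized by adapted embeddings tending to the inclusion in $C^1$. So if $\mathcal U$ is small, each of its members has an adapted parametrization to which Proposition \ref{moser}(ii) applies. Thus two members of $\mathcal U$ are equivalent exactly when their fluxes agree.

It remains to show that the flux is continuous and open. Let $Y'=\iota(Y)\in\mathcal U$, with $\iota$ adapted. By Proposition \ref{dichotomy} applied to $Y'$, every sequence in $\mathcal U$ tending to $Y'$ has a subsequence parametrized by adapted embeddings tending to $\iota$ in $C^1$. This gives continuity. Now apply Lemma \ref{linear} and Proposition \ref{moser}(i) to $Y'$. We get a smooth family of adapted embeddings $e_\beta\circ\iota$ with images in $\mathcal U$. By \eqref{flux} their fluxes are $\Flux(\iota)+[\iota^*\beta]$, and these fill a neighborhood of $\Flux(\iota)$. This gives openness. The class of the reduced form is also given by \eqref{flux}.

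If $Y$ is not collapsible, some $\I_v$ is a neighborhood of $Y$ in $\I$. Conversely, if the statement holds for $\I$, then $\vol$ is near $Y$ a polynomial in the flux, and so is continuous at $Y$.
\end{proof}

\begin{theorem}\label{criteria}
In each of the following cases $Y$ is not collapsible, so that the flux classifies all integral coisotropic submanifolds $C^2$-close to $Y$ up to local Hamiltonian equivalence.

{\rm(a)} $H_1(F,\Q)$ is spanned by loops whose free homotopy classes have finite orbits under $\pi_1(S)$.

{\rm(b)} $b_1(F)\le1$.

{\rm(c)} $\pi$ has a section, $\pi_1(F)$ is abelian, and \eqref{star} holds.

{\rm(d)} $[\omega|_Y]^n\neq0$ in $H^{2n}(Y,\R)$, and some Chern number of $(S,\omega_S)$ is nonzero.
\end{theorem}

\begin{proof}
Suppose that $Y_j\to Y$ and $\vol(Y_j)\to0$, and pass to a subsequence as above. In cases (a) and (b), persistent loops span $H_1(F,\Q)$ by Proposition \ref{persist}. Lemma \ref{est}(c) then gives $\epsilon=0$ for large $j$. So every loop is persistent, which contradicts Proposition \ref{dichotomy}. Case (c) is Proposition \ref{section}.

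For (d), identify each $TY/T\F_j$ with a fixed complement of $T\F$. Since $\omega_j\to\omega|_Y$, the symplectic vector bundles $\pi_j^*TS_j$ and $\pi^*TS$ are isomorphic for large $j$. Let $c$ be a monomial of degree $2n$ in the Chern classes. Then $c(\pi_j^*TS_j)=c[S_j]\,[\omega|_Y]^n/\vol(Y_j)$, and likewise for $S$. Hence
\begin{equation}\label{chern}
c[S_j]/\vol(Y_j)=c[S]/\vol(Y).
\end{equation}
If $c[S]\ne0$, then $c[S_j]$ is a nonzero integer, and $\vol(Y_j)\ge\vol(Y)/|c[S]|$.
\end{proof}

Condition (a) holds if $\pi_1(S)$ is finite. It also holds if the structure group of $\pi$ is a compact Lie group $K$, because $\pi_1(S)$ then acts on free homotopy classes through $\pi_0(K)$. In particular it holds for the zero level of the moment map of a compact connected group, whenever that level is compact and connected and the group acts freely on it.

\begin{theorem}\label{collapse}
Let $G\subset GL(k,\Z)$ be generated by commuting matrices $A_1,\dots,A_l$, and suppose that its action on $V=H^1(T^k,\Q)$ violates \eqref{star}. Then there is an integral coisotropic submanifold $Y$, whose null fibration is a $T^k$-bundle with a section and monodromy group $G$, and which is a $C^\infty$ limit of integral coisotropic submanifolds with reduced volumes tending to zero.
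\end{theorem}

\begin{proof}
Since the $A_i$ commute and $V/V^G$ has a trivial composition factor, $V/V^G$ has a nonzero invariant vector. So there is a constant integral 1-form $\xi$ on $T^k=\R^k/\Z^k$ such that the forms $\xi_i=A_i^*\xi-\xi$ are $G$-invariant and not all zero. Write $\xi_i=d\chi_i$ for a $G$-invariant homomorphism $\chi=(\chi_i):T^k\to T^l$.

Let the $i$th generator of $\Z^l$ act on $\R^l\times T^k$ by $(x,z)\mapsto(x+e_i,A_iz)$, and put
\[
Y=\bigl((\R^l\times T^k)/\Z^l\bigr)\times T^l,\qquad\pi(x,z,y)=(x,y),\qquad\omega_S=\sum dx_i\wedge dy_i .
\]
The set $z=0$ is a section. By Gotay's theorem \cite{Go}, every closed 2-form of constant rank is induced by a coisotropic embedding. Take any coisotropic embedding inducing $\pi^*\omega_S$.

The form $\beta=\sum x_i\xi_i-\xi$ is $\Z^l$-invariant, so it is defined on $Y$. For large integers $m$, Proposition \ref{moser}(i) gives submanifolds $Y_m=e_{\beta/m}(Y)$ that tend to $Y$ in $C^\infty$, with
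\[
e_{\beta/m}^*\omega=\sum dx_i\wedge\Bigl(dy_i+\frac{\xi_i}m\Bigr)=\frac1mP_m^*\omega_S,
\qquad P_m(x,z,y)=(x,my+\chi(z)).
\]
The map $P_m:Y\to T^{2l}$ is a submersion, so this form has rank $2l$ and $Y_m$ is coisotropic. The null leaves are the components of the fibres of $P_m$. They are the fibres of a bundle over the cover of $T^{2l}$ corresponding to the image of $\pi_1(Y)$. So $Y_m$ is integral. The degree of this cover is the index of $m\Z^l+\chi_*\Z^k$ in $\Z^l$. Since $\chi_*\ne0$, the index is at most $m^{l-1}$ when $m$ is a large prime, and then $\vol(Y_m)\le\vol(Y)/m$.
\end{proof}

\noindent{\bf Example:} Take $k=2$, $l=1$, $A_1(z_1,z_2)=(z_1,z_1+z_2)$ and $\xi=dz_2$. Then $Y$ is the Kodaira--Thurston manifold, embedded in a symplectic 6-manifold with $\omega|_Y=dx\wedge dy$. Ruan's moduli space is an interval, and all its reduced spaces are tori of area $1$. The submanifolds $Y_m$ carry the forms $dx\wedge(dy+dz_1/m)$, and their reduced spaces are tori of area $1/m$. So every $C^\infty$ neighborhood of $Y$ contains infinitely many further classes, which are distinct even up to symplectomorphism. The bound in Theorem \ref{criteria}(b) is therefore optimal. So is the dimension six, since in lower dimensions a proper coisotropic submanifold is a hypersurface or is Lagrangian.

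No continuous path $Y_t$ in $\I$ joins $Y$ to any $Y_m$. Indeed, along a path starting at $Y$ the class $[\omega|_{Y_t}]$ is constant and nonzero, and it is $\vol(Y_t)$ times an integral class. So $\vol(Y_t)$ takes countably many values. Its level sets are closed by Proposition \ref{dichotomy}. By Sierpi\'nski's theorem, a compact interval has no nontrivial countable partition into closed sets, so $\vol(Y_t)$ is constant. Thus $\I$ is not locally path connected at $Y$.

\bigskip
\noindent{\large\bf Appendix: Reduced spaces of dimension two}

When $S$ is a surface and $\omega|_Y$ is not exact, collapse can be read off from the cohomology ring of $Y$, whatever the fibre.

\begin{prop}\label{surface}
Suppose that $\dim S=2$ and $[\omega|_Y]\ne0$, and put $W=\pi^*H^1(S,\R)$. Then $Y$ is collapsible if and only if $S$ is a torus and $W$ is a limit of rational 2-planes $W_j\ne W$ in $H^1(Y,\R)$ on which the cup product takes values in $\R[\omega|_Y]$. If \eqref{star} holds, then $Y$ is not collapsible.
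\end{prop}

\begin{proof}
Let $Y_j\to Y$ with $\vol(Y_j)\to0$. By \eqref{chern}, $S$ is a torus, and so is $S_j$ for large $j$. Put $W_j=\pi_j^*H^1(S_j,\R)$. Since $\pi_j$ has connected fibres, $W_j\cap H^1(Y,\Z)=\pi_j^*H^1(S_j,\Z)$. The product of a basis of this lattice is $\pm[\omega|_Y]/\vol(Y_j)$. So $W_j$ satisfies the cup product condition, and $W_j\ne W$ for large $j$.

To prove that $W_j\to W$, let $\xi$ be the limit, along a subsequence, of harmonic forms $\xi_j$ with classes in $W_j$. There are functions $\varphi_j$ such that $\xi_j+d\varphi_j$ vanishes on $\F_j$. Let $y_j$ be a maximum point of $\varphi_j$; we may assume that $y_j\to y$. The integral of $\xi_j$ along any path in the leaf of $\F_j$ starting at $y_j$ is nonnegative. Every loop at $y$ in the fibre of $\pi$ is a limit of such paths, and so is its inverse. Hence $\xi$ is exact on that fibre, which means that $[\xi]\in W$.

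Conversely, suppose that planes $W_j$ are given. By Moser's theorem we may take $\omega_S=a\,dx\wedge dy$ in angular coordinates. Represent $H^1(Y,\R)$ by a finite dimensional space of closed forms containing $dx$ and $dy$, and choose a complement of $W$ in it. For large $j$, the plane $W_j$ has a basis $dx+\xi_j$, $dy+\eta_j$, with $\xi_j,\eta_j\to0$ in the complement. By hypothesis there are $a_j\to a$ such that
\[
\omega_j=a_j(dx+\xi_j)\wedge(dy+\eta_j)=\omega|_Y+d\beta_j,
\]
and we may take $\beta_j\to0$ in a fixed finite dimensional space. A basis of $W_j\cap H^1(Y,\Z)$ defines a submersion $Y\to T^2$ with connected fibres, and these are the null leaves of $\omega_j$. So $Y_j=e_{\beta_j}(Y)$ is integral and tends to $Y$. Since $W_j\ne W$, no diffeomorphism homotopic to the identity carries $\F_j$ to $\F$. By Proposition \ref{dichotomy}, $\vol(Y_j)\to0$.

Finally, suppose that $Y$ is collapsible. Rescale $(\xi_j,\eta_j)$ to unit length and take a limit $(\xi,\eta)$ along a subsequence. Then
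\[
\xi\wedge dy+dx\wedge\eta=a'\,dx\wedge dy+d\nu
\]
for a constant $a'$ and a 1-form $\nu$. The fibre classes $[\xi]$ and $[\eta]$ are invariant and are not both zero. The form $\nu$ is closed on the fibres, and the section $b$ of $\bH$ that it defines satisfies $\nabla b=dx\otimes[\eta]-dy\otimes[\xi]$. So $b-x[\eta]+y[\xi]$ is a flat section on the universal cover of $S$, which the two generators of $\Gamma$ change by $\pm[\eta]$ and $\pm[\xi]$. It gives a nonzero invariant vector in $(V/V^\Gamma)\otimes\R$, and \eqref{star} fails.
\end{proof}

\noindent{\bf Remark:} Theorem \ref{criteria}(c) and Proposition \ref{surface} suggest that \eqref{star} alone may exclude collapse for every $Y$. We have not proved this. We also do not know whether $C^2$ can be replaced by $C^1$ in Theorem \ref{main}.

\end{document}
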